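# A short proof of the signed Heegner point main conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Castella and Wan on the Heegner point main conjecture at supersingular primes. It covers both signs, every odd $p$ with $a_p=0$, and every class number. We quote the same automorphic results as the original proof, and prove all the signed Iwasawa theory and the Euler system bound directly. The only form of global duality we use is that local invariants sum to zero.

## 1. Introduction

### 1.1. The theorem

Let $p$ be an odd prime. Let $E/\mathbf Q$ be an elliptic curve of squarefree conductor $N$, with good reduction at $p$ and $a_p=0$, and let $T$ be its Tate module. Let $K$ be an imaginary quadratic field in which $p=v\bar v$ splits, with $G_K\to\operatorname{Aut}T$ surjective. We assume (1) below, which is implied by (2).

1. Some prime of $N$ is not split in $K$, and $E/K$ has root number $-1$.
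2. Each prime of $N$ either splits in $K$, or ramifies in $K$ and is a prime of non-split multiplicative reduction. At least one ramifies.

Let $K_\infty/K$ be the anticyclotomic $\mathbf Z_p$-extension, with group $\Gamma$ and topological generator $\gamma$. Put $\Lambda=\mathbf Z_p[[\Gamma]]$, with involution $\iota:\gamma\mapsto\gamma^{-1}$. Let $K_0$ be the maximal unramified subextension, and $K_m$ the layer of degree $p^m$ over $K_0$. Put
$$\omega_m=\gamma^{[K_m:K]}-1,\qquad \Phi_m=\omega_m/\omega_{m-1},\qquad \beta_m=\Phi_{m-1}\Phi_{m-3}\cdots,\qquad \alpha_m=\omega_m/\beta_m,$$
where only positive indices occur in the product.

A finite order character of $\Gamma$ has *level* $m$ if $m$ is least such that it factors through $\operatorname{Gal}(K_m/K)$. For $m\ge1$ its conductor is then $p^{m+1}$. Fix a sign $\varepsilon$. Call $m\geq 0$ *admissible* if $(-1)^m=\varepsilon$. Call a character *admissible* if its level is admissible or $0$.

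**Selmer groups.** For $w\mid p$, let $E_{m,w}$ be the pro-$p$ part of $E(K_m\otimes K_w)$. For admissible $m$, Kobayashi's trace conditions define the subgroup $E_{m,w}[\alpha_m]$. Let
$$L_w\subset H^1(K_\infty\otimes K_w,E[p^\infty])$$
be the union of the images of the groups $E_{m,w}[\alpha_m]\otimes\mathbf Q_p/\mathbf Z_p$. Let $H_w^\varepsilon$ be its annihilator in $H_w=\varprojlim H^1(K_m\otimes K_w,T)$.

Let $\mathrm{Sel}\subset H^1(K_\infty,E[p^\infty])$ consist of the classes that are locally trivial away from $p$ and lie in $L_w$ for $w\mid p$. Let $X=\mathrm{Sel}^\vee$ be its Pontryagin dual. Complex conjugation gives $X\cong X^\iota$, so the convention for the dual action does not matter. Let $S\subset\varprojlim H^1(K_m,T)$ consist of the classes lying in $H_w^\varepsilon$ for $w\mid p$.

**Heegner points.** Parametrize $E$ by the Shimura curve determined by the local root numbers of $E/K$. Under (2) this is $X_0(N)$, and we take a parametrization of least degree. Let $x_c\in E(K[c])$ be the Heegner point of conductor $c$, where $K[c]$ is the ring class field. Put $P_m=\operatorname{Tr}_{K[p^{m+1}]/K_m}x_{p^{m+1}}$. The signed Heegner class, constructed in §4, is the unique $\kappa\in S$ such that
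$$\beta_m\kappa\ \text{ has image }\ (-1)^{\lfloor m/2\rfloor}P_m\ \text{ in } H^1(K_m,T)\quad\text{for all admissible } m. \tag{1.1}$$

**Main Theorem.** *For either sign, $S$ is free of rank one, $\kappa\ne0$, and $X$ is pseudo-isomorphic to $\Lambda\oplus X_{\rm tor}$. For every height one prime $P\neq(p)$ of $\Lambda$,*
$$\operatorname{length}_P X_{\rm tor}=2\operatorname{length}_P(S/\Lambda\kappa).$$
*Under (2), this also holds for $P=(p)$.*

### 1.2. Earlier proofs, and what is new

For $\varepsilon=+$ this is Theorem 1.1 of [CW15]. Longo and Vigni [LV] independently obtained the rank statement. The published version [CW24] assumes $p>3$ and $(N,\operatorname{disc}K)=1$. Later proofs by bipartite Euler systems [BLV, BBL, CHKLL] have different hypotheses, and require level raising and the arithmetic of the level-raised forms.

The shortest route known to me is that of Castella and Wan. Besides the results in §1.3, it uses four pieces of machinery. The contribution of this paper is to remove all four.

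- **Signed local theory over the $\mathbf Z_p^2$-extension, with Kim's self-duality theorem.** We use one explicit point in each layer, with no compatibility between layers (Lemma 3.1). A degree count gives the local condition for Kolyvagin classes (Lemma 4.1).
- **Howard's theory of Kolyvagin systems [How].** This rests on a generalized Cassels–Tate pairing and a structure theorem for Selmer groups. We show instead that one numerical quantity is monotone along a chain of Kolyvagin primes (Proposition 5.1).
- **The big logarithm and the $\Lambda$-adic explicit reciprocity law.** We only compare absolute values at finite order characters (Lemma 7.2).
- **Two Poitou–Tate sequences and the comparison of compact and discrete localization maps.** That comparison is called the key of the whole argument in [CW15, §3.3]. We view $\kappa$ as a linear form on $X$, and one short inequality suffices (Lemma 7.1).

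Several ideas are borrowed. The local points are variants of those of Kobayashi [Ko], Kim and Wan. Division by $\beta_m$ goes back to Pollack and Darmon–Iovita. Changing one local condition at a time, and specializing near a height one prime, come from Kolyvagin, [MR] and [How].

### 1.3. Quoted results

Besides classical facts, we quote three results. None involves signed objects, and the proof in [CW15] depends on all three.

Fix an embedding $\bar K\to\bar{\mathbf Q}_p$ above each $w\mid p$, and normalize $\operatorname{ord}_p(p)=1$. For $y\in E_{m,w}$ and a character $\chi$ of $\operatorname{Gal}(K_m/K)$, put
$$\log_\chi y=\sum_{\sigma\in\operatorname{Gal}(K_m/K)}\chi(\sigma)^{-1}\log_E(\sigma y)\in\bar{\mathbf Q}_p .$$
Here $\log_E$ is the logarithm of a Néron differential. For global points we take $w=v$. Let $\mathcal W$ be a sufficiently large finite extension of $W(\bar{\mathbf F}_p)$.

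**Theorem A** (Cornut–Vatsal [CV]; see also [AN]). *The point $P_m$ has infinite order for all large $m$.*

**Theorem B** ($p$-adic Waldspurger formula [CH, LZZ]; Hsieh [Hs, Theorem B]). *Let $\mathcal L\in\mathcal W[[\Gamma]][1/p]$ be the anticyclotomic $p$-adic $L$-function of $E/K$, that is, the square of the Bertolini–Darmon–Prasanna measure. There is a constant $C$ such that, for $\chi$ of large level $m$,*
$$\operatorname{ord}_p\chi(\mathcal L)=\operatorname{ord}_p\log_\chi P_m+\operatorname{ord}_p\log_{\chi^{-1}}P_m-(m+1)+C .$$
*Under (2), $C=0$ and $\mu(\mathcal L)=0$.*

This records only the absolute value of the formula, in which each logarithm is divided by a Gauss sum of conductor $p^{m+1}$. Under (2) the Manin constant is prime to $p$.

Let $\tilde K$ be the $\mathbf Z_p^2$-extension of $K$, and let $\gamma_+$ generate $\operatorname{Gal}(\tilde K/K_\infty)$. Let $\tilde X$ be the dual of the group of classes in $H^1(\tilde K,E[p^\infty])$ that are locally trivial at all places not above $\bar v$. Let $\tilde{\mathcal L}$ be the corresponding two-variable Rankin–Selberg $p$-adic $L$-function. By the interpolation formulas, its specialization at $\gamma_+=1$ is $\mathcal L$ up to a unit of $\mathcal W[[\Gamma]][1/p]$ (see [CW24, §2]).

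**Theorem C** (Eisenstein congruences; Wan [W], Castella–Liu–Wan [CLW, §8]). *There is a nonzero $h\in\mathcal W[[\gamma_+-1]]$ with $h\cdot\operatorname{char}(\tilde X)\subset(\tilde{\mathcal L})$.*

In [CW15, §3.1], Theorem C is quoted from Wan's preprint under hypothesis (1), even with $h$ a power of $p$. We use it under the same hypothesis. The refereed proof in [CLW] has the side condition that $2$ splits in $K$ or divides $N$. In the remaining case our lower bound rests, exactly as that of [CW15] does, on the statement quoted from the preprint. Theorem C is used only in Lemma 7.3.

## 2. Coefficients

Let $M$ be a finitely generated or discrete $\Lambda$-module. Let $G_K$ act on $M$ through the inverse of the tautological character, and put $H(F,M)=H^1(F,T\otimes M)$. Write $H_\Sigma(M)\subset H(K,M)$ for the classes unramified outside $Np$. Shapiro's lemma gives
$$H(K,\Lambda/\omega_m)=H^1(K_m,T),\qquad H_\Sigma(\Lambda)=\varprojlim H^1(K_m,T),\qquad H(K,\Lambda^\vee)=H^1(K_\infty,E[p^\infty]).$$
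Corestriction becomes reduction, and restriction from $K_{m-1}$ to $K_m$ becomes multiplication by $\Phi_m$.

By supersingularity, $E[p]$ is absolutely irreducible over $\mathbf Q_p$. So $E$ has no $p$-torsion over abelian extensions of $K$, or of $K_w$ for $w\mid p$. This has two consequences.

**(F1)** The functors $H(K,-)$ and $H_\Sigma$ are left exact. Hence
$$H_\Sigma(M^\vee)=\operatorname{Hom}_\Lambda(M,H_\Sigma(\Lambda^\vee))$$
for finitely generated $M$, by taking a presentation of $M$. Put $Y=H_\Sigma(\Lambda^\vee)^\vee$. Dualizing for finite modules and passing to the limit gives
$$H_\Sigma(M)=\operatorname{Hom}_\Lambda(Y,M).$$

**(F2)** For $w\mid p$, local duality also kills $H^2$, so $H(K_w,-)$ is exact. As $\dim H^1(\mathbf Q_p,E[p])=2$, the module $H_w$ is free of rank two and $H(K_w,M)=H_w\otimes_\Lambda M$.

The local Tate pairings combine into a perfect pairing $\langle\ ,\ \rangle:H_w\times H_w\to\Lambda$, given modulo $\omega_m$ by $\sum_\sigma(x,\sigma y)\sigma$. It is linear in $x$ and $\iota$-semilinear in $y$.

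**Lemma 2.1.** *Let $R=\Lambda$ or $\Lambda/p^r$. Suppose classes $y_m\in H(K,R/\omega_m)$, for admissible $m$, satisfy $\operatorname{cor}y_{m+2}=-\operatorname{res}y_m$ over $K_{m+1}$. Then there is a unique $y\in H(K,R)$ such that $\beta_my$ reduces to $(-1)^{\lfloor m/2\rfloor}y_m$ for all admissible $m$.*

*Proof.* We have $\alpha_m=\omega_m$ for $m\le1$, and $\alpha_{m+2}=\Phi_{m+2}\alpha_m$. Since $\Phi_{m+2}y_{m+2}=-\operatorname{res}y_m$, induction gives $\alpha_my_m=0$. By left exactness, $(-1)^{\lfloor m/2\rfloor}y_m$ comes from a unique $z_m\in H(K,R/\alpha_m)$ under the injection $\beta_m:R/\alpha_m\to R/\omega_m$.

The hypothesis says that $z_m$ and the reduction of $z_{m+2}$ have the same image under the injection $\beta_{m+2}=\Phi_{m+1}\beta_m:R/\alpha_m\to R/\omega_{m+1}$. So they are equal. As $R=\varprojlim R/\alpha_m$, we can take $y=\varprojlim z_m$. ∎

## 3. The local condition at $p$

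Fix $w\mid p$. The subgroup $E_{m,w}\subset H_w/\omega_m$ is its own annihilator, so the quotient by it is torsion-free. The logarithm identifies $E_{m,w}\otimes\mathbf Q_p$ with the regular representation of $\operatorname{Gal}(K_m/K)$.

Thus, for each finite order $\chi$, the points span a line $F_\chi$ in the plane $H_w\otimes_\chi\bar{\mathbf Q}_p$. The map $\log_\chi$ is injective on $F_\chi$, and the annihilator of $F_\chi$ is $F_{\chi^{-1}}$. The characters occurring in the groups $E_{m,w}[\alpha_m]$ are the admissible ones, so
$$H_w^\varepsilon=\{x\in H_w:\ \chi(x)\in F_\chi\ \text{ for all admissible }\chi\}. \tag{3.1}$$
For admissible $m$, the polynomial $\beta_m$ vanishes exactly at the inadmissible characters of level at most $m$. Hence $\beta_mx \bmod\omega_m$ lies in $E_{m,w}$ whenever $x\in H_w^\varepsilon$.

**Lemma 3.1.** *There is an element $e_w$, part of a basis of $H_w$, such that:*

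*(a) $H_w^\varepsilon=\Lambda e_w$, $\ \langle e_w,e_w\rangle=0$, and $L_w=e_w\otimes\Lambda^\vee$;*

*(b) $\operatorname{ord}_p\log_\chi(\beta_me_w)=(m+1)/2$ for every $\chi$ of admissible level $m\ge1$.*

*Proof.* Fix an admissible $m\ge1$ and a root of unity $\zeta$ of order $p^{m+1}$. The completion $F$ of $K_m$ at the chosen place lies in $k(\zeta)$ for some finite unramified $k/\mathbf Q_p$. Choose $u\in\mathcal O_k$ of trace $1$, put $u_i=\mathrm{Fr}^{2i}(u)$, and set
$$f(Z)=\sum_{i\ge0}(-p)^{-i}u_i\big((1+Z)^{p^{2i}}-1\big).$$
Then $f(Z)+p^{-1}f^{\mathrm{Fr}^2}((1+Z)^{p^2}-1)=uZ$. Since $f'$ has integral coefficients, Taylor's formula shows that
$$f(Z)+p^{-1}f^{\mathrm{Fr}^2}(Z^{p^2})\in\mathcal O_k[[Z]].$$
Because $a_p=0$, the series $\log_E$ satisfies the same condition [Hon]. The functional equation lemma [Haz, §2.2] then says that $\log_E^{-1}\circ f$ has integral coefficients. So $f(\zeta-1)$ is the logarithm of a point of the formal group over $k(\zeta)$.

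Let $q_m\in E_{m,w}$ be the trace of this point to $F$, extended by zero at the other places. Regard a character $\chi$ of level $j\le m$ as a character of $\operatorname{Gal}(k/\mathbf Q_p)\times(\mathbf Z/p^{m+1})^\times$. Then
$$\log_\chi q_m=\sum_i(-p)^{-i}U_iG_i,\qquad U_i=\sum_{\sigma}\chi(\sigma)^{-1}\sigma u_i,\qquad G_i=\sum_{a}\chi(a)^{-1}(\zeta^{ap^{2i}}-1).$$
Each $U_i$ is a unit, because $\chi$ has $p$-power order and $u_i$ has trace $1$.

Suppose $j\ge1$. Then $G_i=0$ unless $j=m-2i$. Hence $\alpha_mq_m=0$, and we can write $q_m=\beta_mz_m$ with $z_m\in H_w$. For admissible $\chi$ of level at most $m$ we have $\chi(z_m)\in F_\chi$. If $j=m$, then $G_0$ is a Gauss sum, so
$$\operatorname{ord}_p\log_\chi(\beta_mz_m)=(m+1)/2. \tag{3.2}$$

Now take $\chi=\mathbf 1$. Then $U_i=1$, and $G_i$ equals $-(p-1)p^m$, $-p^{m+1}$ or $0$ according as $2i<m$, $2i=m$ or $2i>m$. So the sum has valuation $\lfloor m/2\rfloor+1$. (For even $m$, the last two nonzero terms add up to $\pm(p-2)p^{m/2+1}$.) Since $\mathbf 1(\beta_m)=p^{\lfloor m/2\rfloor}$, the point $\mathbf 1(z_m)$ has logarithm of valuation $1$. It therefore generates $\hat E(p\mathbf Z_p)$ and is not divisible by $p$ in $H^1(\mathbf Q_p,T)$. Thus $z_m$ is nonzero modulo the maximal ideal of $\Lambda$.

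Let $e_w$ be a limit point of the $z_m$ in the compact module $H_w$. It is part of a basis $e_w,e'$, and it lies in $H_w^\varepsilon$ by (3.1). If $ge'\in H_w^\varepsilon$, then $g$ vanishes at infinitely many characters, so $g=0$. Likewise $\langle e_w,e_w\rangle$ vanishes at every admissible character, so it is zero. Therefore $L_w$, which is the annihilator of $\Lambda e_w$, equals $e_w\otimes\Lambda^\vee$. This proves (a).

For $\chi$ of level $m$, the vectors $\chi(e_w)$ and $\chi(z_m)$ are primitive and lie on the same line. They differ by a unit, so (b) follows from (3.2). ∎

## 4. Heegner and Kolyvagin classes

Fix $r\ge1$. A *Kolyvagin prime* is a prime $\ell\nmid 2N$, inert in $K$, with $p^r\mid\ell+1$ and $p^r\mid a_\ell$. Let $\mathcal N$ be the set of squarefree products of such primes. For $n\ell\in\mathcal N$, $s\ge1$ and $c=np^s$, we have the classical relations [Gr, §3], [Ne, §4]
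$$\operatorname{Tr}_{K[cp]/K[c]}x_{cp}=-x_{c/p},\qquad \operatorname{Tr}_{K[c\ell]/K[c]}x_{c\ell}=a_\ell x_c,\qquad x_{c\ell}\equiv\mathrm{Fr}_\ell\,x_c .$$
The congruence holds at every prime above $\ell$.

The first relation gives $\operatorname{Tr}_{K_{m+2}/K_{m+1}}P_{m+2}=-P_m$. So Lemma 2.1 produces the class $\kappa$ of (1.1). It lies in $S$ by (3.1), and $\operatorname{loc}_v\kappa\ne0$ by Theorem A.

A Kolyvagin prime $\ell$ splits completely in $K_\infty/K$, so $G_{K_\ell}$ acts trivially on $T\otimes M$ whenever $p^rM=0$. For such $M$,
$$H(K_\ell,M)=H_{\rm ur}\oplus H_{\rm tr}.$$
The *transverse* part $H_{\rm tr}$ consists of the homomorphisms factoring through $\operatorname{Gal}(K[\ell p]/K[p])=\langle\sigma_\ell\rangle$. Evaluation at $\mathrm{Fr}_\ell^2$ and at $\sigma_\ell$ identifies the two summands with $T\otimes M$. As $p$ is odd, the cup product of a character with itself is zero. So both summands are isotropic, and they pair perfectly with each other.

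**Lemma 4.1.** *There are classes $\kappa_n\in H(K,\Lambda/p^r)$ for $n\in\mathcal N$, with $\kappa_1=\kappa\bmod p^r$, such that:*

*(a) for $w\nmid pn$, the restriction of $\kappa_n$ to inertia dies in $H^1(I_w,E[p^\infty])\otimes\Lambda$;*

*(b) $\kappa_n$ is transverse at each $\ell\mid n$;*

*(c) $\kappa_{n\ell}(\sigma_\ell)=(\mathrm{Fr}_\ell\otimes1)\,\kappa_n(\mathrm{Fr}_\ell^2)$ in $E[p^r]\otimes\Lambda$;*

*(d) for $w\mid p$, $\operatorname{loc}_w\kappa_n$ is a multiple of $e_w$.*

*Proof.* Put $D_n=\prod_{\ell\mid n}\sum_{i=1}^{\ell}i\sigma_\ell^i$ and $Q_n=D_nx_{np^{m+1}}$. As in [Gr, §4], the Kummer class of $Q_n$ modulo $p^r$ descends uniquely to $K[p^{m+1}]$. Let $y_m(n)$ be its corestriction to $K_m$. These classes satisfy the hypothesis of Lemma 2.1, which defines $\kappa_n$.

The injection $\beta_m:\Lambda/\alpha_m\to\Lambda/\omega_m$ splits over $\mathbf Z_p$, and the local groups in (a)–(c) act trivially on $\Lambda$. So it suffices to check (a)–(c) for the descended classes and their conjugates. These are the classical computations, which we recall.

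For (a), the field $K[np^{m+1}]$ is unramified over $K$ at $w$, and $E(K_w^{\rm ur})\otimes\mathbf Q_p/\mathbf Z_p=0$.

For (b), the reduction of $Q_n$ above $\ell$ is divisible by $\ell(\ell+1)/2$. So its Kummer class is trivial over the completion of $K[np^{m+1}]$, which is that of $K[\ell p]$.

For (c), the cocycle formula of [Gr, §§4, 6] shows that the value at $\mathrm{Fr}_\ell^2$ of the class for $n$, and the value at $\sigma_\ell$ of the class for $n\ell$, reduce respectively to
$$\frac{a_\ell\mathrm{Fr}_\ell-(\ell+1)}{p^r}\,\tilde Q_n\qquad\text{and}\qquad\frac{a_\ell-(\ell+1)\mathrm{Fr}_\ell}{p^r}\,\tilde Q_n .$$
The second is $\mathrm{Fr}_\ell$ applied to the first, since $\mathrm{Fr}_\ell^2$ fixes the reduction $\tilde Q_n$.

For (d), note that $K[np^{m+1}]/K[p^{m+1}]$ is unramified at $p$, where $E$ has good reduction. So $y_m(n)$ is locally a Kummer class at $w$. So is $\beta_me_w$. Hence $g=\langle\operatorname{loc}_w\kappa_n,e_w\rangle\in\Lambda/p^r$ satisfies
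$$\beta_m\beta_m^\iota\, g\equiv0\pmod{\omega_m,\ p^r}\qquad\text{for all admissible }m.$$
Suppose $g=p^jg_0$ with $j<r$ and $p\nmid g_0$. As $\Lambda/\omega_m$ is $\mathbf Z_p$-free, $\omega_m$ divides $\beta_m\beta_m^\iota g_0$ in $\mathbf F_p[[\gamma-1]]$. Since $\beta_m\mid\omega_{m-1}$, the series $g_0 \bmod p$ vanishes to order at least $(1-2/p)[K_m:K]$. This is impossible for large $m$. So $g=0$, and (d) follows because $e_w$ spans its own annihilator modulo $p^r$. ∎

## 5. Kolyvagin's bound

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbf Q_p$, with uniformizer $\varpi$. Let $\phi:\Lambda\to\mathcal O$ be a continuous homomorphism, and put $A=T\otimes(\operatorname{Frac}\mathcal O/\mathcal O)$. By (F1), $H^1(K,A)[\varpi^j]=H(K,\mathcal O/\varpi^j)$.

Let $\mathrm{Sel}_\phi\subset H^1(K,A)$ consist of the classes that are unramified outside $Np$, are trivial at $w\mid N$, and lie in $e_w\otimes(\operatorname{Frac}\mathcal O/\mathcal O)$ at $w\mid p$. Write $\operatorname{len}$ for length over $\mathcal O$.

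**Proposition 5.1.** *Suppose that $\delta\in\mathcal O$ kills $H^1_{\rm ur}(K_w,A)$ for all $w\mid N$, and that $\delta\phi(\kappa)\in H_\Sigma(\mathcal O)$ is exactly divisible by $\varpi^i$. Then for all $k>i$,*
$$\operatorname{len}\mathrm{Sel}_\phi[\varpi^k]\le k+2i .$$

*Proof.* Let $\rho=\dim\mathrm{Sel}_\phi[\varpi]$, and choose $r$ with $\varpi^{(\rho+1)k}\mid p^r$. For $n\in\mathcal N$, define the finite module $\mathrm{Sel}(n)\subset H^1(K,A[p^r])$ by the transverse condition at the primes of $n$ and the conditions of $\mathrm{Sel}_\phi$ elsewhere. Put $\mathrm{Sel}_j(n)=\mathrm{Sel}(n)[\varpi^j]$ for $j\le(\rho+1)k$.

By Lemma 4.1, the image $c_j(n)$ of $\delta\phi(\kappa_n)$ in $H(K,\mathcal O/\varpi^j)$ lies in $\mathrm{Sel}_j(n)$. Put
$$t(n)=\operatorname{len}\big(\mathcal O\,c_k(n)\big),\qquad J(n)=\operatorname{len}\mathrm{Sel}_k(n)+2t(n).$$
Since $t(1)=k-i>0$, the proposition says that $J(1)\le3k$. The inequality $J(n)\le 3k$ is obvious when $\mathrm{Sel}(n)$ is cyclic. We will reach such an $n$ by steps that do not decrease $J$.

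**Step 1: reciprocity.** For $n\ell\in\mathcal N$, let $u_j$ and $u_j'$ be the lengths of $\operatorname{loc}_\ell\mathrm{Sel}_j(n)\subset H_{\rm ur}$ and $\operatorname{loc}_\ell\mathrm{Sel}_j(n\ell)\subset H_{\rm tr}$. We claim that
$$\operatorname{len}\mathrm{Sel}_j(n)-\operatorname{len}\mathrm{Sel}_j(n\ell)=u_j-u_j',\qquad u_j+u_j'\le2j. \tag{5.1}$$
The equality holds because $\operatorname{loc}_\ell$ has the same kernel on both groups.

Complex conjugation $\tau$ carries the cohomology and local conditions for $\phi$ to those for $\phi\circ\iota$, and the Weil pairing makes these two twists dual. Take $x\in\mathrm{Sel}_j(n)$ and $y\in\mathrm{Sel}_j(n\ell)$. The local pairing of $x$ with $\tau y$ vanishes at every $w\ne\ell$:

- at $w\mid p$, because $\langle e_w,e_w\rangle=0$;
- at $w\mid N$, because both classes lift to torsion classes with coefficients in $\mathcal O$;
- elsewhere, because both are unramified or both are transverse.

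So it vanishes at $\ell$ too. Since $H_{\rm ur}$ and $H_{\rm tr}$ have length $2j$ and pair perfectly, the inequality follows.

**Step 2: choosing a prime.** The involution $\tau$ acts on $H(K,\mathcal O/\varpi)=H^1(K,E[p])\otimes\mathcal O/\varpi$. Call $n$ *mixed* if $\mathrm{Sel}_1(n)$ is not contained in one eigenspace. Suppose $\dim\mathrm{Sel}_1(n)\ge2$, and let $0\ne c\in\mathrm{Sel}_1(n)$. We claim there is a Kolyvagin prime $\ell\nmid n$ with $\operatorname{loc}_\ell c\ne0$ such that either

- $\dim\mathrm{Sel}_1(n\ell)<\dim\mathrm{Sel}_1(n)$, or
- the dimensions are equal, $n$ is not mixed, and $n\ell$ is mixed.

Choose a finite $\tau$-stable subspace $U=U^+\oplus U^-$ of $H^1(K,E[p])$ whose span contains $\mathrm{Sel}_1(n)$. Put $L=K(E[p^r])$. The group $\operatorname{Gal}(L/K)$ contains the scalar $-1$, so $H^1(L/K,E[p])=0$. As $E[p]$ is absolutely irreducible, the evaluation map $G_L\to\operatorname{Hom}(U,E[p])$ is onto.

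For $g\in G_L$, Chebotarev's theorem gives infinitely many $\ell$ with Frobenius $\tau g$ in the extension of $L$ cut out by $U$. Almost all of them are Kolyvagin primes. For $x\in U^\pm$ we have $x((\tau g)^2)=(1\pm\tau)x(g)$. So we can prescribe $\operatorname{loc}_\ell$ on $U$ to be any pair of linear forms $f^\pm:U^\pm\to E[p]^\pm\cong\mathbf F_p$.

Suppose $n$ is mixed. There is $c'\in\mathrm{Sel}_1(n)$ with
$$c^+\otimes c'^--c'^+\otimes c^-\ne0 .$$
Indeed, if both components of $c$ are nonzero, any $c'$ independent of $c$ works. Otherwise take $c'$ outside the eigenspace of $c$. Choose $f^\pm$ so that $f^+\otimes f^-$ is nonzero on this tensor. Then $\operatorname{loc}_\ell c$ and $\operatorname{loc}_\ell c'$ are independent. So $u_1=2$, and the dimension drops by (5.1).

Suppose instead that $\mathrm{Sel}_1(n)$ lies in the $\eta$-eigenspace. Choose $\ell$ with $\operatorname{loc}_\ell c\ne0$, so that $\operatorname{loc}_\ell\mathrm{Sel}_1(n)$ is the line $H_{\rm ur}^\eta$. The local pairing is $\tau$-invariant, so Step 1 puts $\operatorname{loc}_\ell\mathrm{Sel}_1(n\ell)$ inside the line $H_{\rm tr}^{-\eta}$. If this image is zero, the dimension drops. Otherwise the dimension is unchanged, and $\mathrm{Sel}_1(n\ell)$ contains a class outside the $\eta$-eigenspace. It also contains the nonzero kernel of $\operatorname{loc}_\ell$, which lies inside that eigenspace. So $n\ell$ is mixed, and the claim is proved.

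**Step 3: monotonicity.** Suppose $t(n)>0$ and $2\le\dim\mathrm{Sel}_1(n)\le\rho$. Apply Step 2 to $c=\varpi^{t(n)-1}c_k(n)$. Then $\operatorname{loc}_\ell$ is injective on $\mathcal Oc_k(n)$. By Lemma 4.1(c), $\operatorname{loc}_\ell c_k(n\ell)$ also generates a module of length $t(n)$. In particular $t(n\ell)>0$.

The module $\mathrm{Sel}(n\ell)$ is a sum of at most $\rho$ cyclic modules. So for some $j\in\{k,2k,\dots,(\rho+1)k\}$, no summand has length strictly between $j-k$ and $j$. Then $\varpi^{j-k}\mathrm{Sel}_j(n\ell)$ is free over $\mathcal O/\varpi^k$, and it contains $c_k(n\ell)=\varpi^{j-k}c_j(n\ell)$. Hence
$$c_k(n\ell)=\varpi^{k-t(n\ell)}z\qquad\text{for some }z\in\mathrm{Sel}_k(n\ell).$$
Considering $\operatorname{loc}_\ell z$ gives $u_k'\ge t(n)+k-t(n\ell)$. By (5.1),
$$\operatorname{len}\mathrm{Sel}_k(n)-\operatorname{len}\mathrm{Sel}_k(n\ell)\le2k-2u_k'\le2t(n\ell)-2t(n).$$
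That is, $J(n)\le J(n\ell)$.

Start at $n=1$ and repeat Step 3. By Step 2, $\dim\mathrm{Sel}_1(n)$ never increases, and it drops at least once in every two steps. So we reach an $n$ with $\mathrm{Sel}(n)$ cyclic, and $J(1)\le J(n)\le3k$. ∎

## 6. The upper bound

By (F1), $\kappa$ is a nonzero homomorphism $Y\to\Lambda$. Let $a$ be a greatest common divisor of its values, and write $\kappa=as$. Then $s(Y)$ has finite index in $\Lambda$. Also $s\in S$, because $H_w/\Lambda e_w$ is torsion-free.

Every $x\in S$, viewed as a map $Y\to\Lambda$, factors through the quotient $X$ of $Y$. To see this, consider the dual map $\Lambda^\vee\to H_\Sigma(\Lambda^\vee)$, $t\mapsto x\otimes t$. Its values lie in $L_w$ for $w\mid p$ by Lemma 3.1. They vanish at $w\nmid p$, because $\Lambda^\vee$ is divisible and $H(K_w,\Lambda)$ is torsion: its $\Gamma$-coinvariants embed in the finite group $H^1(K_w,T)$. Thus
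$$0\ne S\subset\operatorname{Hom}_\Lambda(X,\Lambda). \tag{6.1}$$

**Proposition 6.1.** *The module $X$ has rank one, and $S=\Lambda s$. For every height one prime $P\ne(p)$, and for $P=(p)$ under (2),*
$$\operatorname{length}_PX_{\rm tor}\le2\operatorname{ord}_P(a).$$

*Proof.* We use specializations $\phi_j:\Lambda\to\mathcal O_j$ approaching $P$, for large $j$.

- If $P\ne(p)$, let $x$ be a root of its distinguished polynomial. Take $\mathcal O_j$ to be the integers of $\mathbf Q_p(x)$, and put $\phi_j(\gamma-1)=x+p^j$ and $\nu_j=\operatorname{ord}_\varpi(p^j)$.
- If $P=(p)$, take $\mathcal O_j=\mathbf Z_p[p^{1/j}]$, and put $\phi_j(\gamma-1)=p^{1/j}$ and $\nu_j=j$.

In both cases $\operatorname{ord}_\varpi\phi_j(f)=\nu_j\operatorname{ord}_P(f)+O(1)$ for each nonzero $f\in\Lambda$, as $j\to\infty$. By the structure theorem for $\Lambda$-modules, $X\otimes_\Lambda\mathcal O_j$ has the same rank as $X$, and its torsion has length $\nu_j\operatorname{length}_PX_{\rm tor}+O(1)$. Write $A_j$ for the module $A$ attached to $\phi_j$.

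*Bad primes.* We claim that there is $d\in\Lambda\smallsetminus P$ such that $\phi_j(d)$ kills
$$H^1_{\rm ur}(K_w,A_j)=A_j^{I_w}/(\mathrm{Fr}_w-1)$$
for all $w\mid N$ and large $j$. The divisible part of $E[p^\infty]^{I_w}$ is $\mathbf Q_p/\mathbf Z_p$, with Frobenius acting by $\pm\mathrm Nw$. The quotient by it is the $p$-part of the geometric component group. For large $j$, $\mathrm{Fr}_w-1$ is onto on the divisible part of $A_j^{I_w}$. So if $P\neq(p)$, a fixed power of $p$ will do.

Now let $P=(p)$ and assume (2). If $w$ is ramified over $\mathbf Q$, then $\mathrm{Fr}_w$ is trivial in $\Gamma$ and acts by $-1$ on the component group. So $H^1_{\rm ur}(K_w,A_j)=0$. If $w$ is split, then $\mathrm{Fr}_w$ is nontrivial in $\Gamma$. So $\det(1-\mathrm{Fr}_w\mid T\otimes\Lambda)$, for any lift of Frobenius, is not divisible by $p$. It kills the group by Cayley–Hamilton. Take $d$ to be the product of these determinants.

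*Control.* By (F1) and Lemma 3.1(a), the group $(X\otimes_\Lambda\mathcal O_j)^\vee=\operatorname{Hom}_\Lambda(\mathcal O_j,\mathrm{Sel})$ is a subgroup of $H^1(K,A_j)$ containing $\mathrm{Sel}_{\phi_j}$. The two groups are defined by the same conditions away from $N$.

At $w\mid N$ the classes of the larger group are unramified. Indeed, a surjection $\Lambda^n\to\mathcal O_j$ splits over $\mathbf Z_p$, so $A_j$ is a direct summand of $(T\otimes\Lambda^\vee)^n$ as an $I_w$-module. The quotient by $\mathrm{Sel}_{\phi_j}$ therefore embeds in $\bigoplus_{w\mid N}H^1_{\rm ur}(K_w,A_j)$. Each summand has length at most $2\operatorname{ord}_\varpi\phi_j(d)=O(1)$.

*Conclusion.* We have $H_\Sigma(\mathcal O_j)=\operatorname{Hom}_\Lambda(Y,\mathcal O_j)$ and $s(Y)\not\subset P$. So $\phi_j(d\kappa)$ is exactly divisible by $\varpi^i$ with $i=\nu_j\operatorname{ord}_P(a)+O(1)$. For $k$ large in terms of $j$, Proposition 5.1 gives
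$$k\operatorname{rank}X+\nu_j\operatorname{length}_PX_{\rm tor}\le k+2\nu_j\operatorname{ord}_P(a)+O(1),$$
with $O(1)$ independent of $j$ and $k$. Letting $k\to\infty$ and using (6.1) shows that $\operatorname{rank}X=1$. Letting $j\to\infty$ then gives the inequality. Finally $S$ has rank one by (6.1), and the values of $s$ have no common factor, so $S=\Lambda s$. ∎

## 7. Equality

It remains to compare Iwasawa $\lambda$-invariants. Write $\operatorname{loc}_vs=be_v$. Then $b\ne0$, since $\operatorname{loc}_v\kappa\neq0$. Let $\mathrm{Sel}_{\rm Gr}\subset H^1(K_\infty,E[p^\infty])$ consist of the classes that are locally trivial at all places not above $\bar v$, and let $X_{\rm Gr}$ be its dual.

**Lemma 7.1.** *The module $X_{\rm Gr}$ is torsion, and $\lambda(X_{\rm Gr})\le\lambda(X_{\rm tor})+2\lambda(b)$.*

*Proof.* The group $\mathrm{Sel}'=\mathrm{Sel}\cap\mathrm{Sel}_{\rm Gr}$ is the kernel of $\operatorname{loc}_v:\mathrm{Sel}\to e_v\otimes\Lambda^\vee$. So its dual is the cokernel of a map $\Lambda\to X$. The composite of this map with $s:X\to\Lambda$ is multiplication by $b$. The map $s$ has kernel $X_{\rm tor}$ and finite cokernel. Hence the dual of $\mathrm{Sel}'$ is torsion, with $\lambda$-invariant $\lambda(X_{\rm tor})+\lambda(b)$.

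Write $\operatorname{loc}_{\bar v}s=b'e_{\bar v}$. Complex conjugation preserves $S=\Lambda s$ and exchanges $v$ and $\bar v$, so $(b')=(b^\iota)$. By reciprocity, every class of $\mathrm{Sel}_{\rm Gr}$ is orthogonal at $\bar v$ to $\Lambda s$. So pairing with $\Lambda e_{\bar v}$ embeds $\mathrm{Sel}_{\rm Gr}/\mathrm{Sel}'$ in the dual of $\Lambda/b'$. The lemma follows. ∎

**Lemma 7.2.** *We have $\mathcal L\ne0$ and $\lambda(\mathcal L)=2\lambda(a)+2\lambda(b)$. Under (2), $p\nmid a$.*

*Proof.* Let $\chi$ have large admissible level $m$. By (1.1), $\log_\chi P_m=\pm\chi(ab)\log_\chi(\beta_me_v)$. Theorem B and Lemma 3.1(b) give
$$\operatorname{ord}_p\chi(\mathcal L)=\operatorname{ord}_p\chi(ab)+\operatorname{ord}_p\chi^{-1}(ab)+C .$$
In particular $\mathcal L\ne0$. For a nonzero power series $f$ and $\chi$ of large order, Weierstrass preparation gives
$$\operatorname{ord}_p\chi(f)=\mu(f)+\lambda(f)/[\mathbf Q_p(\chi):\mathbf Q_p].$$
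Letting $m$ vary, we get $\lambda(\mathcal L)=2\lambda(ab)$ and $\mu(\mathcal L)=2\mu(ab)+C$. Under (2) this forces $\mu(ab)=0$. ∎

**Lemma 7.3.** *We have $\lambda(\mathcal L)\le\lambda(X_{\rm Gr})$.*

*Proof.* Put $X'=\tilde X/(\gamma_+-1)\tilde X$. Since $E(\tilde K)[p]=0$, the dual of $X'$ consists of the classes over $K_\infty$ that become locally trivial over $\tilde K$ away from $\bar v$.

Such a class is already trivial above $v$, because $E$ has no $p$-torsion over abelian extensions of $K_v$. Away from $p$ it is unramified, so it is locally killed by the order of the geometric component group. Thus $X'\to X_{\rm Gr}$ is onto, with kernel killed by a power of $p$. In particular $X'$ is torsion and $\lambda(X')=\lambda(X_{\rm Gr})$.

The Fitting ideal lies in the characteristic ideal, so Theorem C gives $h\operatorname{Fitt}(\tilde X)\subset(\tilde{\mathcal L})$. Since $\mathcal L\ne0$, we may cancel all factors $\gamma_+-1$ from $h$. Now set $\gamma_+=1$. Then $h$ becomes a nonzero constant and $\operatorname{Fitt}(\tilde X)$ becomes $\operatorname{Fitt}(X')$. After inverting $p$, the latter equals $\operatorname{char}(X')$. So $\mathcal L$ divides $\operatorname{char}(X')$ in $\mathcal W[[\Gamma]][1/p]$. ∎

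**Proof of the Main Theorem.** Proposition 6.1 gives the assertions on ranks, hence the pseudo-isomorphism, and shows that $S/\Lambda\kappa\cong\Lambda/a$. The three lemmas give
$$2\lambda(a)+2\lambda(b)=\lambda(\mathcal L)\le\lambda(X_{\rm Gr})\le\lambda(X_{\rm tor})+2\lambda(b).$$
Therefore
$$\sum_{P\ne(p)}\deg(P)\,\big(2\operatorname{ord}_P(a)-\operatorname{length}_PX_{\rm tor}\big)\le0 .$$
Every term is nonnegative by Proposition 6.1, so every term is zero. Under (2), Lemma 7.2 gives $\operatorname{ord}_{(p)}(a)=0$, and Proposition 6.1 then gives $\operatorname{length}_{(p)}X_{\rm tor}=0$. ∎
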